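# Wigner-Dyson and Arbitrary Level Statistics for Two-Body Quantum Integrable Hamiltonians

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the two-body pairing Hamiltonians of the rational Richardson-Gaudin model can have any local level statistics at half filling, including those of the Gaussian ensembles. Many-body interactions, previously thought necessary, are not needed. A single coefficient suffices. With all other parameters, and hence all eigenstates, kept fixed, it can be tuned to give any stationary law of consecutive spacings as the number of levels grows, while most of its values give Poisson statistics. We obtain finite-size error bounds and a version with constant level density that requires no unfolding. The nearest neighbor distribution alone can be prescribed even without interaction.

---

Level statistics is the usual way of telling chaotic quantum systems from regular ones. The practice rests on two statements. Bohigas, Giannoni and Schmit [1] associated classical chaos with the fluctuations of random matrix theory, and Berry and Tabor [2] associated generic integrable motion with Poisson statistics. Both concern the semiclassical limit, but they are routinely applied to many-body systems that have no such limit. There a Hamiltonian is called integrable when it is a function of a complete, explicitly known set of commuting operators. It is natural to ask what this property, together with the two-body character of the forces, really imposes on the spectrum.

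Several integrable systems with random matrix spectra are known. Wu *et al.* [3] fitted a one-dimensional potential to such a spectrum, and Crehan [4] realized very general sequences as spectra of integrable oscillators. Benet *et al.* [5] used two-level boson models whose interaction rank grows with the particle number. Scaramazza *et al.* [6] studied exceptional spectra of integrable matrices. These include the one-pair sector of the pairing model, which has as many free parameters as eigenvalues. Recently Pozsgay [7] found numerical evidence of Wigner-Dyson correlations in a few sectors of a homogeneous, nearest neighbor integrable spin chain.

The closest work is that of Relaño, Dukelsky, Gómez and Retamosa [8] on the Richardson-Gaudin model. They obtained Wigner-Dyson spectra from products of as many integrals of motion as there are pairs, with one adjustable coefficient per eigenvalue. Their fits with two-body Hamiltonians always gave Poisson statistics, and they concluded that a chaotic-like spectrum requires many-body interactions.

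We show here that this conclusion fails for large systems. In the same two-body family, and in its largest symmetry sector, every local statistics occurs. To our knowledge this is the first proof of random matrix statistics for a two-body integrable Hamiltonian throughout a sector of exponentially large dimension.

The model [9] has $\Omega$ doubly degenerate levels. Level $i$ carries a quasi-spin $\mathbf K_i$ of size $1/2$, and $\hat n_i=K_i^0+1/2$ counts its pairs. For distinct real $\eta_i$ the operators

$$R_i=K_i^0+2g\sum_{j\ne i}\frac{\mathbf K_i\cdot\mathbf K_j}{\eta_i-\eta_j}\tag{1}$$

commute with each other and with the pair number $N$. The two-body Hamiltonians are

$$H=\sum_i\varepsilon_iR_i=\sum_i\varepsilon_iK_i^0+2g\sum_{i<j}\frac{\varepsilon_i-\varepsilon_j}{\eta_i-\eta_j}\,\mathbf K_i\cdot\mathbf K_j .\tag{2}$$

Their eigenstates can be chosen independently of the $\varepsilon_i$. The half-filled sector, $N=\lfloor\Omega/2\rfloor$, has dimension $D=\binom{\Omega}{N}$.

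For a spectrum $E_1\le\dots\le E_D$ put $s_n=E_{n+1}-E_n$. A *test function of order $r$* is a map $f:[0,\infty)^r\to[-1,1]$ with Lipschitz constant one in the maximum norm. We write

$$\langle f\rangle_H=\frac1{D-r}\sum_{n=1}^{D-r}f(s_n,\dots,s_{n+r-1}).\tag{3}$$

A *pattern* of length $L$ is a cyclic sequence $a=(a_1,\dots,a_L)$ of nonnegative numbers with sum $L$, and $\langle f\rangle_a$ is the corresponding cyclic average. A *spacing law* is the law of a stationary sequence of nonnegative random variables with mean one. The bulk spacings of the GOE, GUE and GSE are examples.

A sequence of spectra *has* a given spacing law if (3) converges to the expectation of $f$ for every $r$ and $f$. This fixes the joint distribution of any number of consecutive spacings. For laws with positive spacings it also fixes the spacing ratios.

**Theorem 1.** *There is an absolute constant $C$ with the following property. Let $g\ne0$, $k\ge2$, $L=2^k$, $m\ge Ck^5L$ and $\Omega>k+m$. One can fix $\eta_1,\dots,\eta_\Omega$, $\varepsilon_2,\dots,\varepsilon_\Omega$ and $T\le2^{m/2}$ so that, for every pattern $a$ of length $L$, some $\varepsilon_1\in[0,T]$ gives*

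$$|\langle f\rangle_H-\langle f\rangle_a|\le Cr\left(\frac kL+\frac m\Omega\right)\tag{4}$$

*in the half-filled sector, for all test functions of order $r\le L$.*

For instance, $m\simeq\sqrt\Omega\,\log^3\Omega$ and the largest allowed $k$ give an error $O(r\log^3\Omega/\sqrt\Omega)$. A larger $m$ allows patterns of almost linear length.

**Corollary.** *Take $m=\lfloor\Omega/\log\Omega\rfloor$ and the largest allowed $k$, so that $L$ is of order $\Omega/\log^6\Omega$. The following hold as $\Omega\to\infty$.*

*(a) Every spacing law is obtained for a suitable choice of $\varepsilon_1=\varepsilon_1(\Omega)\in[0,T]$.*

*(b) If $\varepsilon_1$ is uniformly distributed in $[0,T]$, the averages (3) converge in probability to their Poisson values.*

*(c) For any $\varepsilon_1\in[0,T]$ and any window $\Omega\le W\le2^m$, one has $(E_{n+W}-E_n)/W=1+o(1)$ for all but $o(D)$ indices $n$.*

By (c), the energy unit is already the local mean spacing, and unfolding with a moving average over $W$ levels leaves (a) and (b) unchanged. On still larger scales the spectrum is divided into bands, separated by wide gaps that form a vanishing fraction of the spacings. The next result removes the bands.

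**Theorem 2.** *Let $g,k,L,m$ be as in Theorem 1 and let $\Omega=k+m$. Its conclusion holds on the whole space of dimension $D=2^\Omega$, with error $Crk/L$, and*

$$E_n=\mathrm{const}+n+O(\sqrt D)\qquad\text{for all }n.\tag{5}$$

*The same is true at fixed pair number $N=\Omega$ if one adds a degenerate level of quasi-spin $\Omega/2$. Statements (a) and (b) hold in both settings.*

The proofs use three groups of levels. A *cluster* of $k$ levels supplies $L$ eigenvalues with almost no rational relations. A *ladder* of $m$ levels repeats them with period $L$, so that only their residues modulo $L$ matter, and these residues can be steered with $\varepsilon_1$. A *reservoir* absorbs the changes of pair number in the other two groups at no cost in energy. All constants implied by $O(\cdot)$ are absolute.

We begin with the cluster in isolation. Put $w_{ij}=g/(\eta_i-\eta_j)$ and $\Pi_{ij}=2\mathbf K_i\cdot\mathbf K_j-1/2$, which is the exchange operator minus one. Up to an additive constant, $R_i$ equals

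$$X_i=\hat n_i+\sum_{j\ne i}w_{ij}\Pi_{ij}.$$

For distinct indices we have

$$\Pi_{ij}^2=-2\Pi_{ij},\qquad \{\hat n_i,\Pi_{ij}\}=\Pi_{ij}-\hat n_i+\hat n_j,$$

$$\{\Pi_{ij},\Pi_{il}\}=\Pi_{jl}-\Pi_{ij}-\Pi_{il},\qquad w_{jl}(w_{ij}-w_{il})=w_{ij}w_{il}.$$

Squaring $X_i$ with these identities gives the known quadratic equations [10] for the joint eigenvalues,

$$x_i^2=x_i-\sum_{j\ne i}w_{ij}(x_i-x_j).\tag{6}$$

For a label $\nu\in\{0,1\}^k$ write $x_i=\nu_i+y_i$ and $\sigma_i=2\nu_i-1$. Then (6) becomes

$$y_i=-\sigma_i\Big[y_i^2+\sum_{j\ne i}w_{ij}(\nu_i-\nu_j+y_i-y_j)\Big].\tag{7}$$

Suppose that $\sum_j|w_{ij}|\le1/8$ for all $i$. The right side of (7) is then a contraction of the polydisc $|y_i|\le1/4$, also for complex $w_{ij}$. Its fixed point is analytic in the $w_{ij}$, and iteration shows that the Taylor coefficients are integers.

For real $w_{ij}$ we have $\|X_i-\hat n_i\|\le1/4$. The joint eigenvalues therefore lie in these $2^k$ disjoint polydiscs, one in each by continuity from $g=0$. Hence the eigenvalues of $X_1$ are

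$$x(\nu)=\sum_{p\ge0}g^p\,c_p(\nu;\eta),\qquad |x(\nu)|\le2,\tag{8}$$

where $c_p$ is a homogeneous polynomial of degree $p$, with integer coefficients, in the quantities $1/(\eta_i-\eta_j)$.

**Lemma 1.** *Let $q(\nu)$ be real numbers such that $\sum_\nu q(\nu)c_p(\nu;\eta)$ vanishes identically in $\eta$ for $2\le p\le k$. Then $q(\nu)$ depends only on $\sum_i\nu_i$.*

*Proof.* We show by induction on $k$ that $q$ is invariant under the exchange of $\nu_1$ and $\nu_2$. For $k=2$, Eq. (7) gives $c_2=(\nu_1-\nu_2)/(\eta_1-\eta_2)^2$, so $q(1,0)=q(0,1)$.

For $k\ge3$, replace the first term on the right of (6) by $hx_i$. There is a unique formal power series solution in $g$ starting from $x_i=h\nu_i$, because the Jacobian at $g=0$ is invertible. By scaling, its first component is $\sum_pg^ph^{1-p}c_p$.

Now expand each order in $g$ for large $\eta_k$, and put $u=g/\eta_k$. We have $x_k=h\nu_k+O(\eta_k^{-1})$ and, for $i<k$,

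$$x_i^2=hx_i-\sum_{j<k,\ j\ne i}w_{ij}(x_i-x_j)+u(x_i-h\nu_k)+O(\eta_k^{-2}).$$

To this order, the numbers $x_i-\nu_ku$ solve the equations for $k-1$ levels with $h$ replaced by $h-\sigma_ku$. Let primes refer to the first $k-1$ levels. Uniqueness gives, for $p\ge2$,

$$c_p(\nu',\nu_k)=c'_p(\nu')+\frac{(p-2)\,\sigma_k}{\eta_k}\,c'_{p-1}(\nu')+O(\eta_k^{-2}).\tag{9}$$

Insert (9) in the hypothesis. The terms of order $\eta_k^0$ show that $q(\nu',1)+q(\nu',0)$ satisfies the hypothesis for $k-1$ levels. The terms of order $\eta_k^{-1}$ with $3\le p\le k$ show the same for $q(\nu',1)-q(\nu',0)$. Both functions are therefore invariant under the exchange, and so is $q$.

Levels $2,\dots,k$ play symmetric roles. Thus $q$ is invariant under every transposition $(1\,j)$, and these generate all permutations. ∎

Remove one label for each of the $k+1$ values of $\sum_i\nu_i$. Call the remaining set $S$, and put $\ell=|S|=L-k-1$ and $Q=L^6$.

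**Lemma 2.** *There are $\eta_1,\dots,\eta_k$ satisfying $\sum_j|w_{ij}|\le1/8$, and a number $0<\rho<1$ with $\log(1/\rho)=O(k^5L)$, such that*

$$\Big|\sum_{\nu\in S}q(\nu)x(\nu)\Big|\ge\rho\tag{10}$$

*for every nonzero integer vector $q$ with $|q(\nu)|\le Q$.*

*Proof.* Extend $q$ by zero outside $S$. The result is not a function of $\sum_i\nu_i$. By Lemma 1, there is a least order $p=p(q)\le k$ for which $F_q(\xi)=\sum_\nu q(\nu)c_p(\nu;\xi)$ does not vanish identically.

Let $V=\prod_{i<j}(\xi_i-\xi_j)$. Each $V^kF_q$ is a nonzero integer polynomial of degree at most $k^3$. The product of $V$ and all these polynomials has degree at most $G=k^3(2Q+1)^L$, so it is nonzero at some $\xi\in\{0,\dots,G\}^k$. At this point the $\xi_i$ are distinct and $|F_q(\xi)|\ge G^{-k^3}$ for every $q$.

Choose

$$\eta_i=\frac{g\,\xi_i}{\gamma},\qquad \gamma=\frac{G^{-k^3}}{8QL\,(8k)^{k+1}} .$$

Then $w_{ij}=\gamma/(\xi_i-\xi_j)$ and $x(\nu)=\sum_p\gamma^pc_p(\nu;\xi)$. As a function of $\gamma$, this series is analytic and bounded by 2 for $|\gamma|\le1/(8k)$. Cauchy's estimate gives $|c_p(\nu;\xi)|\le2(8k)^p$.

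In the sum (10), the orders below $p=p(q)$ vanish, and order $p$ has modulus at least $\gamma^pG^{-k^3}$. The higher orders contribute at most $4QL(8k\gamma)^{p+1}\le\gamma^pG^{-k^3}/2$. Hence (10) holds with $\rho=\gamma^{k+1}$. Finally, $\log G=O(kL)$ gives $\log(1/\rho)=O(k^5L)$. ∎

Fix these $\eta_i$ and set $T=L^2(2Q+1)^L/\rho$. For $C$ large enough, $L\le T\le2^{m/2}$. The next lemma is a quantitative form of Kronecker's theorem, proved by the classical method of positive trigonometric kernels [11].

**Lemma 3.** *Given any points $(z_\nu)_{\nu\in S}$ on the circle $\mathbb R/L\mathbb Z$, there is $t\in[0,T]$ such that $t\,x(\nu)$ lies within $1/L$ of $z_\nu$ for all $\nu\in S$. Moreover, a uniformly distributed $t\in[0,T]$ can be coupled to independent uniform points $z_\nu$ so that this holds with probability at least $1-2/L$.*

*Proof.* Let $\theta(t)=(t\,x(\nu)/L)_{\nu\in S}$, a point of the unit torus of dimension $\ell$. Let $\Phi(\theta)$ be the probability density proportional to $\prod_\nu\cos^{2Q}(\pi\theta_\nu)$. Each factor has integral $4^{-Q}\binom{2Q}{Q}\ge1/(2Q+1)$. Outside the cube $\|\theta\|_\infty\le L^{-2}$ we therefore have

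$$\Phi(\theta)\le(2Q+1)^Le^{-\pi^2Q/L^4}\le e^{-L^2}.\tag{11}$$

The Fourier coefficients of $\Phi$ have modulus at most one and vanish when some $|q(\nu)|>Q$. By (10), the average of each nonconstant mode $e^{2\pi iq\cdot\theta(t)}$ over $[0,T]$ has modulus at most $L/(\pi\rho T)$. Consequently, for every $\theta$,

$$\left|\frac1T\int_0^T\Phi(\theta-\theta(t))\,dt-1\right|\le\frac1L.\tag{12}$$

By (11), this is possible only if some $\theta(t)$ lies within $L^{-2}$ of $\theta$. This proves the first statement.

The average in (12) is the density of $\theta(t)+\zeta$, where $t$ is uniform and $\zeta$ is independent with density $\Phi$. This point can be coupled to a uniform one so that they agree with probability at least $1-1/L$. By (11), $\|\zeta\|_\infty\le L^{-2}$ except with probability $e^{-L^2}\le1/L$. ∎

We now embed the cluster in a Hamiltonian of the form (2). Let the reservoir consist of the last $b=\Omega-k-m$ levels, with quasi-spins $\tilde{\mathbf K}_1,\dots,\tilde{\mathbf K}_b$. Define

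$$Y_j=2\sum_{i<j}\tilde{\mathbf K}_i\cdot\tilde{\mathbf K}_j=\mathbf J_j^2-\mathbf J_{j-1}^2-\tfrac34,\qquad \mathbf J_j=\sum_{i\le j}\tilde{\mathbf K}_i .$$

These are the Jucys-Murphy operators, up to constants, a familiar limit of the Gaudin integrals [12]. Their joint eigenspaces are the $SU(2)$ multiplets $\mu$ labelled by the successive total quasi-spins. There are $\binom b{\lfloor b/2\rfloor}$ such multiplets.

A generic combination $\sum_j\beta_jY_j$ takes distinct values $e_\mu$ on them. We scale the $\beta_j$ so that these values differ pairwise by more than $L2^m+4T$.

For a large number $\Lambda$, choose the parameters as follows.

- In the cluster, take the $\eta_i$ of Lemma 2, $\varepsilon_1=t$, and $\varepsilon_2=\dots=\varepsilon_k=0$.
- In the ladder, take $\eta_{k+c}=c\Lambda$ and $\varepsilon_{k+c}=2^{c-1}L$ for $1\le c\le m$.
- For the $j$th reservoir level, take $\eta=-\Lambda+\Lambda^{j-b-1}$ and $\varepsilon=\beta_j\Lambda^{j-b-1}/g$.

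As $\Lambda\to\infty$, all the $\varepsilon_i$ remain bounded. The couplings in (2) between different groups, and those within the ladder, tend to zero. So do the one-body terms of the reservoir. The coupling between reservoir levels $i<j$ tends to $2\beta_j$. Apart from a multiple of the identity, $H$ therefore converges, uniformly in $t\in[0,T]$, to

$$H_0=tX_1+L\sum_{c=1}^m2^{c-1}\hat n_{k+c}+\sum_j\beta_jY_j.\tag{13}$$

Fix a finite $\Lambda$ for which the difference has norm at most $1/L$. Both operators conserve $N$. By Weyl's inequality, their ordered eigenvalues in each sector differ by at most $1/L$, apart from the common shift.

We shall use two elementary facts, valid for finite spectra and for periodic ones.

(i) Moving every level by at most $\delta$ changes $\langle f\rangle$ by at most $2\delta$.

(ii) Deleting a fraction $\varphi$ of the levels changes $\langle f\rangle$ by $O(r\varphi)$, since each deletion affects $O(r)$ terms of (3).

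*Proof of Theorem 1.* The eigenvalues of $H_0$ are

$$t\,x(\nu)+Lz+e_\mu,\qquad z=0,1,\dots,2^m-1.\tag{14}$$

Let $\mathcal I$ be the list (14), with each triple $(\nu,z,\mu)$ counted once. The labels $\nu$ and $z$ fix the pair number outside the reservoir. At most one member of the multiplet $\mu$ completes it to $N$. The half-filled spectrum of $H_0$ is therefore a sublist of $\mathcal I$.

Put $\kappa_n=2^{-n}\binom n{\lfloor n/2\rfloor}$. The ratio $\kappa_{n+1}/\kappa_n$ is 1 for odd $n$ and $(n+1)/(n+2)$ for even $n$. Hence

$$\frac D{|\mathcal I|}=\frac{\kappa_\Omega}{\kappa_b}\ge\frac{b+1}{\Omega+1}\ge1-\frac{2m}\Omega.\tag{15}$$

Thus at most a fraction $2m/\Omega$ of $\mathcal I$ is missing from the sector.

The list $\mathcal I$ consists of disjoint bands, one for each $\mu$, with $L2^m$ levels each. Consider the periodic set, counted with multiplicity,

$$\Gamma_t=\{t\,x(\nu)+Lz:\ \nu\in\{0,1\}^k,\ z\in\mathbb Z\}.$$

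Since $|t\,x(\nu)|\le2T$, band $\mu$ coincides with $e_\mu+\Gamma_t$ on the interval $e_\mu+[2T,\,L2^m-2T)$. This interval contains all but $O(T)$ of its levels, and $T\le2^{m/2}$. Combining this with (15), (i) and (ii), we obtain for every $t\in[0,T]$

$$\langle f\rangle_H=\langle f\rangle_{\Gamma_t}+O\!\left(\frac rL+\frac{rm}\Omega\right).\tag{16}$$

Given a pattern $a$, mark the $L$ points $a_1+\dots+a_j$ on the circle $\mathbb R/L\mathbb Z$. Assign $\ell$ of them to the labels in $S$, and choose $t$ by Lemma 3. After deleting $k+1$ points per period from each, $\Gamma_t$ and the periodic set of marked points agree up to displacements of $1/L$. By (i) and (ii), $\langle f\rangle_{\Gamma_t}=\langle f\rangle_a+O(rk/L)$. Together with (16), this proves (4). ∎

*Proof of the Corollary.* For (a), it suffices to find patterns whose averages converge to those of the given law. Put $M=2^{\lfloor k/2\rfloor}$. Concatenate $L/M$ independent samples of $M$ consecutive spacings, and rescale the result to have sum $L$.

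The block means have expectation one and are uniformly integrable, so the rescaling factor tends to one in probability. Only a fraction $O(r/M)$ of the terms in the cyclic average involve more than one block. The law of large numbers then gives convergence in probability for each $f$. Countably many test functions determine weak convergence, so deterministic patterns can be selected.

For (b), use (16) and the coupling of Lemma 3. With probability tending to one, $\ell$ points per period of $\Gamma_t$ lie within $1/L$ of independent uniform points on the circle. The spacings of such points are independent exponential variables rescaled to have sum $L$. Since $\ell/L\to1$, the claim follows from (i), (ii) and the law of large numbers.

For (c), note that $W=o(L2^m)$. For all but a vanishing fraction of the entries of $\mathcal I$, the next $2W$ entries lie in the periodic part of the same band. There, advancing by $W'$ entries raises the energy by $W'+O(L)$. By (15) and Markov's inequality, for all but a vanishing fraction of starting entries only $o(W)$ of these $2W$ entries are missing from the sector. Since $L=o(W)$, the claim follows. ∎

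*Proof of Theorem 2.* Omit the reservoir. The spectrum of $H_0$ on the whole space is then one complete band. The proofs of (4), (a) and (b) apply without the term $m/\Omega$. At $t=0$, the $n$th eigenvalue of $H_0$ lies within $L$ of $n$. Since $\|tX_1\|\le2T$ and $L\le T\le\sqrt D$, Weyl's inequality gives (5).

The operators (1) commute for arbitrary quasi-spins [9]. Add a level of quasi-spin $\Omega/2$ with $\varepsilon=0$, and take its $\eta$ so large that its interaction with the others has norm at most $1/L$. This level holds any number of pairs from 0 to $\Omega$, each in exactly one way. The sector $N=\Omega$ therefore has dimension $2^\Omega$. Its spectrum is the one just described, up to displacements of $1/L$. ∎

These results also bear on the stability question raised in [8]. For large $\Lambda$ we have $\|R_1\|\le1$, so changing $\varepsilon_1$ by $\delta$ changes every $\langle f\rangle_H$ by at most $2|\delta|$. Random matrix statistics therefore persist to accuracy $O(\delta)$ on intervals of length $\delta$, for all large $\Omega$. By (b), however, such intervals occupy a vanishing fraction of $[0,T]$. The other parameters can also be varied slightly, so all the couplings in (2) may be taken nonzero.

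We finally ask whether the interaction is needed at all. For part (a) of the Corollary it is. At $g=0$ and even $\Omega$, particle-hole conjugation reflects the half-filled spectrum. The limiting law of $(s_n,s_{n+1})$ must then be symmetric, which excludes, for example, the pattern $(1/2,1,3/2)$. The nearest neighbor distribution, on the other hand, is unrestricted.

**Theorem 3.** *Let $g=0$ and let $P$ be any probability distribution on $[0,\infty)$ with mean one. There are $\varepsilon_i=\varepsilon_i(\Omega)$ for which the distribution of the spacings $s_n$ in the half-filled sector converges weakly to $P$.*

*Proof.* By a diagonal argument, it suffices to approximate the uniform distribution on $2^h$ positive numbers $a_1,\dots,a_{2^h}$ with mean one, for all large $\Omega$. We use the rotor walk of Priezzhev *et al.* [13].

Place one level at each node of depth less than $d$ in a binary tree, where $d>h$. The remaining levels are spectators. A walker starts at the root. It turns left at an empty node and right at an occupied one, and reverses the occupation as it leaves. It stops with *success* at the first depth $\ge h$ at which it has made equally many left and right turns. If this has not happened by depth $d$, it stops there with *failure*. Discard the nodes below the stopping nodes.

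One walk changes the occupation vector $x$ to $\tau x=x+\Delta_u$, where $u$ is the stopping node. The vector $\Delta_u$ equals $+1$ at the left turns and $-1$ at the right turns. Successful walks conserve $N$. Every internal node has a failing node below it, reached by always turning in the majority direction (either direction at a tie).

Suppose that two occupation vectors satisfy $y-x=\sum_uc_u\Delta_u$, with real $c_u$ that vanish on the failing nodes. For an internal node $v$, let $c_v$ be the sum of the $c_u$ below it. If $v_-$ and $v_+$ are its left and right children, then

$$c_{v_-}+c_{v_+}=c_v,\qquad c_{v_-}-c_{v_+}=y_v-x_v\in\{0,\,1-2x_v\}.\tag{17}$$

Climbing from the failing nodes, (17) shows that all the $c$'s are integers. It also shows that they all vanish when $y=x$, so the successful $\Delta_u$ are linearly independent.

Let $j$ be the value of $c$ at the root. Exchanging $x$ and $y$ if necessary, assume $j\ge0$. The parity of $c_v$ decides between the two alternatives in (17). Thus $x$ and $j$ determine all the $c$'s, from the root downwards. The numbers of visits made by $j$ successive walks starting from $x$ obey the same relations, so they equal the $c$'s. Hence all these walks succeed, and $y=\tau^jx$.

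Index the numbers $a_i$ by the $2^h$ possible sequences of first $h$ turns. By linear independence, we can choose $\varepsilon$ so that $\varepsilon\cdot\Delta_u$ is the corresponding $a_i$ for every successful $u$. Now add to $\varepsilon$ a large generic vector orthogonal to all the successful $\Delta_u$. This preserves these values and separates in energy any two states whose difference is outside their span.

The spectrum therefore splits into nonoverlapping chains $x,\tau x,\tau^2x,\dots$ of successful steps. Whenever the walk from $x$ succeeds, the next level above $x$ is $\tau x$, at the distance $a_i$ selected by the first $h$ turns. Each node alternates its direction, so any $2^h$ consecutive steps of a chain use each $a_i$ once. The mean spacing along a chain is thus one.

Take $x$ uniformly in the half-filled sector and let $\Omega\to\infty$ at fixed $d$. The occupations on the tree become independent fair bits. The first $h$ turns are then uniform, and the failure probability tends to zero as $d\to\infty$, by recurrence of the simple random walk. ∎

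In summary, integrability and two-body forces place no restriction on the local level statistics. One line of commuting pairing Hamiltonians, with common eigenstates, passes through the GOE, GUE, GSE and every other spacing law, and is Poissonian over most of its length. This replaces the $N$-body interactions and $D$ fitted coefficients of Ref. [8] by a two-body interaction and one coefficient. The Wigner distribution of nearest neighbor spacings needs no interaction at all.

The construction uses widely separated parameters, and it is asymptotic, so it does not conflict with the computations of Ref. [8] for $\Omega\le14$. It reproduces random matrix correlations over any fixed number of spacings, but the spectrum repeats after $L$ levels. Two questions remain open: whether the result extends away from half filling, and whether a constant level density can be achieved at half filling without a degenerate level.

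---

[1] O. Bohigas, M. J. Giannoni and C. Schmit, Phys. Rev. Lett. **52**, 1 (1984).

[2] M. V. Berry and M. Tabor, Proc. R. Soc. London A **356**, 375 (1977).

[3] H. Wu, M. Vallières, D. H. Feng and D. W. L. Sprung, Phys. Rev. A **42**, 1027 (1990).

[4] P. Crehan, J. Phys. A **28**, 6389 (1995).

[5] L. Benet, F. Leyvraz and T. H. Seligman, Phys. Rev. E **68**, 045201(R) (2003).

[6] J. A. Scaramazza, B. S. Shastry and E. A. Yuzbashyan, Phys. Rev. E **94**, 032106 (2016).

[7] B. Pozsgay, *Wigner-Dyson correlations in selected sectors of an integrable spin chain*, arXiv:2611.26263.

[8] A. Relaño, J. Dukelsky, J. M. G. Gómez and J. Retamosa, Phys. Rev. E **70**, 026208 (2004).

[9] M. C. Cambiaggio, A. M. F. Rivas and M. Saraceno, Nucl. Phys. A **624**, 157 (1997); J. Dukelsky, C. Esebbag and P. Schuck, Phys. Rev. Lett. **87**, 066403 (2001).

[10] O. Babelon and D. Talalaev, J. Stat. Mech. P06013 (2007); A. Faribault, O. El Araby, C. Sträter and V. Gritsev, Phys. Rev. B **83**, 235124 (2011); J. Links, SciPost Phys. **3**, 007 (2017).

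[11] H. Bohr and B. Jessen, J. London Math. Soc. **7**, 274 (1932); S. M. Gonek and H. L. Montgomery, Indag. Math. **27**, 506 (2016).

[12] A. Chervov, G. Falqui and L. Rybnikov, Lett. Math. Phys. **91**, 129 (2010).

[13] V. B. Priezzhev, D. Dhar, A. Dhar and S. Krishnamurthy, Phys. Rev. Lett. **77**, 5079 (1996).
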